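\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }
\title{AVOIDABLE WORDS:\\ A SHORT PROOF OF MELNICHUK'S BOUND}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}ABSTRACT\end{center}
\begin{quote}
We give a short proof of Melnichuk's theorem that $2n+4$ letters suffice to avoid simultaneously all avoidable patterns with at most $n$ distinct letters. A small addition lowers $2n+4$ to $n+4$.
\end{quote}

A \emph{value} of a nonempty word $u$ is its image $\varphi(u)$ under a morphism that sends every letter to a nonempty word. A word \emph{avoids} $u$ if none of its subwords (blocks of consecutive letters) is a value of $u$. Following [1], we call $u$ \emph{blocking} if, over each finite alphabet, only finitely many words avoid it. Otherwise $u$ is \emph{avoidable}, and $m(u)$ denotes the least size of an alphabet over which infinitely many words avoid $u$. We are concerned with bounding $m(u)$ in terms of the number $\alpha(u)$ of distinct letters of $u$.

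Blocking words were characterized in [1] and [2]. In [3], $m(u)$ was bounded by a linear function of $\alpha(u)$ with leading coefficient $9$. In [4], Melnichuk proved that $m(u)\le 2\alpha(u)+4$, using avoiding words that depend only on $\alpha(u)$. McNulty published a proof of the same bound in [5]. The proofs known to me iterate a morphism and pull a value of $u$ back through it, one level at a time. Letters of $u$ disappear on the way, and the main work is to show that restoring them to a blocking word gives a blocking word.

The purpose of this note is to prove Melnichuk's theorem without that descent. We define the avoiding word by a formula, and turn any value of $u$ in it into a value in Zimin's word in one step, by a suitable shift.

\head{THEOREM 1 (Melnichuk)}
\emph{For every $n\ge1$ there is an infinite word on at most $2n+4$ letters that avoids all avoidable words $u$ with $\alpha(u)\le n$. In particular, $m(u)\le2\alpha(u)+4$ for every avoidable $u$.}

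\head{PROOF}
Let $k$ be the power of two with $n<k\le2n$. Throughout, $1$ counts as a power of two, and $\nu(i)$ is the exponent of $2$ in the positive integer $i$. Zimin's infinite word is
\[
Z=\xi_{\nu(1)}\xi_{\nu(2)}\xi_{\nu(3)}\cdots
 =\xi_0\xi_1\xi_0\xi_2\xi_0\xi_1\xi_0\xi_3\cdots .
\]
It is the limit of its prefixes $Z_0=\xi_0$, $Z_{s+1}=Z_s\xi_{s+1}Z_s$.

We use only the easy half of the criterion in [1]: \emph{if $Z$ contains a value of $u$, then $u$ is blocking.} Here is the usual argument. A value of a value is a value, so it is enough to show that each $Z_s$ is blocking. This is clear for $Z_0$. Suppose that every word of length $N$ over a given finite alphabet contains a value of $Z_s$. Any sufficiently long word contains two equal subwords of length $N$ with a nonempty gap between them. It therefore contains two separated copies of one value of $Z_s$, and hence a value of $Z_{s+1}$.

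\head{DEFINITION}
For $j\ge1$ and $a\ge0$ put
\[
b_a(j)=\Big\lfloor\frac{j}{2^ak}\Big\rfloor\bmod2,\qquad
c_j=j\bmod k,\qquad
d_j=\big(b_0(j),\,b_{\nu(j)+1}(j)\big),
\]
and let
\[
W_k=d_1c_1\,d_2c_2\,d_3c_3\cdots .
\]
The alphabet of $W_k$ consists of $k$ \emph{residues} and four \emph{pairs}, and the two kinds of letter alternate. When we speak of $c_j$ or $d_j$ inside $W_k$, we mean that particular position, and we call $j$ its \emph{index}.

\medskip
Since $k+4\le2n+4$, the theorem reduces to the following statement.

\head{PROPOSITION}
\emph{If $\alpha(u)\le n$ and $W_k$ contains a value of $u$, then so does $Z$.}

\head{PROOF}
We first show that a subword of $W_k$ determines its indices modulo a large number.

\head{LEMMA}
\emph{Let $v$ be a subword of $W_k$ in which $\ell$ positions hold pairs, and let $q$ be the least power of two greater than $\ell$. If $c_j$ and $c_{j'}$ occupy the same place in two occurrences of $v$, then $j\equiv j'\pmod{kq}$.}

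\head{PROOF}
We may assume that $\delta=j'-j>0$. Since $c_j=c_{j'}$, we can write $\delta=2^akh$ with $a\ge0$ and $h$ odd. Then
\[
b_a(i+\delta)\ne b_a(i)\qquad\text{for all } i\ge1 .
\]
On the other hand, $d_i=d_{i+\delta}$ for $\ell$ consecutive indices $i$. Suppose that $2^a\le\ell$. If $a=0$, then for any of these $i$ the pairs $d_i$ and $d_{i+\delta}$ differ in the first coordinate. If $a\ge1$, one of these $i$ is congruent to $2^{a-1}$ modulo $2^a$. For it $\nu(i)=\nu(i+\delta)=a-1$, so $d_i$ and $d_{i+\delta}$ differ in the second coordinate. Both cases are impossible. Hence $2^a>\ell$, so $q$ divides $2^a$ and $kq$ divides $\delta$. This proves the lemma.

\medskip
Now let $\varphi(u)$ be a subword of $W_k$. For each letter $x$ of $u$, let $\ell_x$ and $q_x$ be the numbers in the lemma for $v=\varphi(x)$, and let $r_x$ be the number of positions of $\varphi(x)$ that hold residues. Residues and pairs alternate, so $r_x\le\ell_x+1\le q_x$. As $\alpha(u)<k$, summing over the distinct letters of $u$ gives
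\begin{equation}\label{sum}
\sum_x\frac{r_x}{kq_x}<1 .
\end{equation}

Call an integer $t$ \emph{bad for $x$} if $kq_x$ divides $j+t$ for some $c_j$ lying in an occurrence of $\varphi(x)$. By the lemma, the integers that are bad for $x$ fill at most $r_x$ classes modulo $kq_x$. Among any $k\max_x q_x$ consecutive integers, their proportion is therefore at most $r_x/(kq_x)$. By \eqref{sum}, we can fix a $t\ge0$ that is bad for no $x$.

Put $A_i=\xi_{\nu(i)+1}$. Then
\begin{equation}\label{fact}
Z=\xi_0A_1\,\xi_0A_2\,\xi_0A_3\cdots .
\end{equation}
A nonzero class modulo a power of two determines $\nu$. So, for every power of two $q$,
\begin{equation}\label{per}
A_i=A_{i'}\quad\text{whenever}\quad i\equiv i'\not\equiv0\pmod{kq}.
\end{equation}

Overwrite $W_k$ position by position, putting $\xi_0$ in place of $d_j$ and $A_{j+t}$ in place of $c_j$. By \eqref{fact}, the result is a tail of $Z$. If $c_j$ and $c_{j'}$ occupy the same place in two occurrences of $\varphi(x)$, then the lemma and the choice of $t$ give
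\[
j+t\equiv j'+t\not\equiv0\pmod{kq_x},
\]
so $A_{j+t}=A_{j'+t}$ by \eqref{per}. Thus all occurrences of $\varphi(x)$ are overwritten by one and the same nonempty word $\psi(x)$. The subword $\varphi(u)$ of $W_k$ becomes the subword $\psi(u)$ of $Z$. This proves the proposition.

\medskip
Consequently $W_k$, and each of its infinitely many prefixes, avoids every avoidable $u$ with $\alpha(u)\le n$. The proof of Theorem 1 is complete. \hfill$\square$

\bigskip
The same argument gives a better bound once two details are adjusted.

\head{THEOREM 2}
\emph{For every $n\ge1$, the word $W_n$ avoids all avoidable words $u$ with $\alpha(u)\le n$. In particular, $m(u)\le\alpha(u)+4$ for every avoidable $u$.}

\head{PROOF}
Take $k=n$. The definition and the lemma apply to every $k\ge1$. In the proof of the proposition, the choice of $k$ served only to obtain \eqref{sum} and to find nonempty words $A_i$ satisfying \eqref{fact} and \eqref{per}. We supply both anew.

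a) An avoidable word $u$ has length at least two. Let it begin with $xy$, where possibly $x=y$. By alternation, $\varphi(x)$ ends with a pair or $\varphi(y)$ begins with one. So $r_z\le\ell_z<q_z$ for some $z\in\{x,y\}$. The sum in \eqref{sum} has at most $k$ terms, each at most $1/k$, and one of them is smaller than $1/k$. Hence \eqref{sum} holds.

b) For $0<s<k$ define $A_s$ by $Z_s=Z_{s-1}A_s\xi_0$. This word is nonempty, since it begins with $\xi_s$. We have
\[
Z_{k-1}=\xi_0A_1\xi_0\cdots A_{k-1}\xi_0,\qquad
Z=Z_{k-1}\,\xi_{k+\nu(1)}\,Z_{k-1}\,\xi_{k+\nu(2)}\cdots ,
\]
where the second equality singles out the positions of $Z$ divisible by $2^k$. For $h\ge1$ and $0<s<k$ put $A_{kh}=\xi_{k+\nu(h)}$ and $A_{kh+s}=A_s$. Then \eqref{fact} holds. Property \eqref{per} is immediate if $k\nmid i$. Otherwise $i=kh$ and $i'=kh'$ with $h\equiv h'\not\equiv0\pmod q$, so $\nu(h)=\nu(h')$ and again $A_i=A_{i'}$. \hfill$\square$

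\head{REMARK}
For simultaneous avoidance, Theorem 2 is within three letters of the optimum. Indeed, every word of length at least $2^n$ on $n$ letters is avoidable [2] and is a value of itself, so at least $n+1$ letters are needed.

\bigskip
Several ingredients come from earlier work. For $k=1$, the sequence $d_1d_2\cdots$ is the paperfolding word marked with the parity of its positions, which up to renaming is the four-letter word of [3]. It is well known that equal subwords of such words lie at congruent positions, and the lemma is a version of this fact. Melnichuk [4] already gives odd and even positions different roles, and she uses the number of letters of $u$ to find a safe place in each block. Part b) above is analogous to her Definition 8. To avoid one particular family of formulas, Ochem [6, Section 4] interleaves a periodic word with information about $\nu$ and proves a similar congruence lemma. In [6, Section 5.3] he also transfers occurrences by rewriting a word position by position. Finally, I recall the bound $n+6$ being attributed to unpublished work of Melnichuk, but I know of no written proof of it. What this note adds is the word $W_k$ and the single shift $t$, chosen by \eqref{sum}, which replaces the descent.

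\bigskip
\begin{center}LIST OF CITED LITERATURE\end{center}

\noindent[1] ZIMIN A. I. Blocking sets of terms. // Mat. Sb. 1982. V. 119, no. 3, p. 363--375. English translation: Math. USSR-Sb. 1984. V. 47, p. 353--364.

\medskip\noindent[2] BEAN D. R., EHRENFEUCHT A., McNULTY G. F. Avoidable patterns in strings of symbols. // Pacific J. Math. 1979. V. 85, no. 2, p. 261--294.

\medskip\noindent[3] BAKER K. A., McNULTY G. F., TAYLOR W. Growth problems for avoidable words. // Theoret. Comput. Sci. 1989. V. 69, p. 319--345.

\medskip\noindent[4] MELNICHUK I. Avoidable words. // arXiv preprint, January 2018 (in Russian).

\medskip\noindent[5] McNULTY G. F. Some variations on a theme of Irina Mel'nichuk concerning the avoidability of patterns in strings of symbols. // Electron. J. Combin. 2018. V. 25, no. 2, P2.22.

\medskip\noindent[6] OCHEM P. The avoidability indices of formulas. // arXiv:2612.26006, 2026.

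\end{document}
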